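\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\Wo}{W_0^{1,p}}
\newcommand{\Neh}{\mathcal{N}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\title{On the monotonicity of least energy levels of the $p$-Laplacian\\ in eccentric annuli through a sliding ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bobkov and Kolonitskii proved that the least energy of constant-sign solutions of the superlinear, subcritical Dirichlet problem $-\Delta_p u=f(u)$ in a spherical annulus strictly decreases as the hole moves away from the center. We give a short proof of this theorem for all $p>1$ under the same assumptions. It combines polarization with Hopf's lemma in a small sliding ball, and it needs no shape derivative, no linearization, and no comparison principle between two solutions. We also give short proofs of the accompanying Hadamard-type formula and of the nonradiality of least energy nodal solutions.
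\end{abstract}

\section{Introduction and main results}\label{sec:intro}

Throughout, $p>1$, $N\geqslant 2$, and $\Omega\subset\RN$ is a bounded domain of class $C^{2,\varsigma}$ with $\varsigma\in(0,1)$. We are concerned with the Dirichlet problem
\begin{equation}\label{D}\tag{$\mathcal{D}$}
\left\{
\begin{aligned}
-\Delta_p u&=f(u) &&\text{in }\Omega,\\
u&=0 &&\text{on }\partial\Omega,
\end{aligned}
\right.
\end{equation}
for $\Delta_p u=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$, in the setting of Bobkov and Kolonitskii \cite{BK}. Write $p^*$ for the Sobolev exponent ($p^*=+\infty$ if $p\geqslant N$), and put
$$
F(s)=\int_0^s f(t)\,dt,\qquad
\ell=\limsup_{s\to0}\frac{f(s)}{|s|^{p-2}s},\qquad
\lambda_p(\Omega)=\inf_{u\in\Wo(\Omega)\setminus\{0\}}\frac{\int_\Omega|\nabla u|^p\,dx}{\int_\Omega|u|^p\,dx}.
$$
The hypotheses on $f$ are those of \cite{BK}:
\begin{itemize}\addtolength{\itemindent}{1em}
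\item[$(A_1)$] $f$ is locally H\"older continuous on $\mathbb{R}$ and of class $C^1$ away from $0$.
\item[$(A_2)$] $|f(s)|+|sf'(s)|\leqslant C(1+|s|^{q-1})$ for $s\neq0$, with some $C>0$ and $q\in(p,p^*)$.
\item[$(A_3)$] $f'(s)>(p-1)f(s)/s>0$ for $s\ne0$, and $\ell<\lambda_p(\Omega)$.
\item[$(A_4)$] $0<\theta F(s)\leqslant sf(s)$ for all large $|s|$, with some $\theta>p$.
\end{itemize}
Functions are always extended by zero outside their domains. The energy and the Nehari manifold of \eqref{D} are
$$
E[u]=\frac1p\int_{\RN}|\nabla u|^p\,dx-\int_{\RN}F(u)\,dx,\qquad
\Neh(\Omega)=\{u\in\Wo(\Omega)\setminus\{0\}:\ E'[u]u=0\},
$$
and the least energy levels of positive and of negative solutions are
$$
\mu_\pm(\Omega)=\min\{E[u]:\ u\in\Neh(\Omega),\ \pm u\geqslant0\}.
$$
These minima are attained, and all minimizers solve \eqref{D}; see Appendix~\ref{sec:app}.

The central result of \cite{BK} is the monotonicity of $\mu_\pm$ in eccentric annuli, Theorem~\ref{thm:2} below. There it is derived from a Hadamard-type formula and applied to nodal solutions. We prove all three statements, in their original order, without using any result of \cite{BK}. The new idea is in the proof of the second one.

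\medskip
The first statement concerns the domains $\Omega_t=\Phi_t(\Omega)$, where
$$
\Phi_t(x)=x+tR(x),\qquad R\in C^1(\RN,\RN),\qquad |t|<\delta,
$$
and $\delta>0$ is small. For $u\in\Wo(\Omega)\setminus\{0\}$, let $u_t=u\circ\Phi_t^{-1}$, and let $\alpha(u_t)$ be the unique positive number such that $\alpha(u_t)u_t\in\Neh(\Omega_t)$.

\begin{thm}[{cf.\ \cite[Theorem~1.1]{BK}}]\label{thm:1}
Under $(A_1)$--$(A_4)$, we have $\mu_\pm(\Omega_t)=\mu_\pm(\Omega)+O(t)$ as $t\to0$. If $v$ is any minimizer of $\mu_+(\Omega)$ or of $\mu_-(\Omega)$, then $t\mapsto E[\alpha(v_t)v_t]$ is differentiable on $(-\delta,\delta)$, and
\begin{equation}\label{eq:hadamard}
\left.\frac{d}{dt}E[\alpha(v_t)v_t]\right|_{t=0}
=-\frac{p-1}{p}\int_{\partial\Omega}\left|\frac{\partial v}{\partial n}\right|^p\langle R,n\rangle\,d\sigma,
\end{equation}
with $n$ the exterior unit normal.
\end{thm}

The analogous formula for $\lambda_p$ is due to Garc\'ia Meli\'an and Sabina de Lis \cite{GS}. In \cite{BK}, the continuity of $\mu_\pm(\Omega_t)$ is obtained by compactness, and \eqref{eq:hadamard} comes from the generalized Pohozaev identity of \cite{DMS}. We replace the former by a direct estimate, which also gives the rate $O(t)$. We avoid the latter by the classical principle that deformations supported inside $\Omega$ do not contribute to a shape derivative; see \cite[Chapter~5]{HP}.

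\medskip
For the second statement, fix $R_1>R_0>0$ and set
$$
\Omega(y)=B_{R_1}(0)\setminus\overline{B_{R_0}(y)},\qquad
\tilde\mu_\pm(s)=\mu_\pm(\Omega(se_1)),\quad 0\leqslant s<R_1-R_0.
$$
As in \cite{BK}, these levels are defined on the whole interval thanks to the condition
\begin{itemize}\addtolength{\itemindent}{1em}
\item[$(A_3^*)$] $\ell<\lambda_p\big(\Omega((R_1-R_0)e_1)\big)$.
\end{itemize}

\begin{thm}[{\cite[Theorem~1.4 and Proposition~1.5]{BK}}]\label{thm:2}
Let $(A_1)$--$(A_4)$ hold for $\Omega=\Omega(0)$. Then there is $b>0$ such that $\tilde\mu_\pm$ are continuous and strictly decreasing on $[0,b)$. Under $(A_3^*)$ one can take $b=R_1-R_0$.
\end{thm}

For the first eigenvalue of the Laplacian, results of this kind go back to \cite{Hersch,HKK,Kesavan}. When $p\neq2$, the difficulty is strictness, since the strong comparison principle is not available in general. For $\lambda_p$, weak monotonicity was shown in \cite{CM} and strict monotonicity in \cite{ABS}.

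The proof in \cite{BK} develops that of \cite{ABS}, and we know of no other approach that covers every $p>1$. It bounds a Dini derivative of $\tilde\mu_\pm$ by Hadamard formulas on both boundary spheres, and selects an axially symmetric minimizer by spherical symmetrization. If the derivative vanishes, then $C^2$-regularity, linearization, and the linear strong maximum principle show that this minimizer is radial near each sphere. A competitor glued from three pieces then gives a contradiction.

Anoop and Ashok Kumar \cite{AK} found a more direct route for $\lambda_p$: a single polarization moves the hole. To get strictness they use the strong comparison principle, and therefore assume $p>\frac{2N+2}{N+2}$, the range of \cite{DS}. The recent preprint \cite{Le} extends that principle to $p>\frac32$ and lists the case $1<p\leqslant\frac32$ as open.

We take the polarization step from \cite{AK}, but treat the case of equality differently. If $\tilde\mu_+$ is constant on an interval, then the polarizations of a minimizer $u$ in an \emph{open set} of hyperplanes are again minimizers, so they have no corners. Hence, at any two mirror points where $u$ takes the same positive value, the gradients of $u$ are mirror images. We now move a point and a small shrinking ball in opposite directions, and stop when the minimum of $u$ over the ball first equals its value at the point. At that moment Hopf's lemma contradicts the relation between the gradients.

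Two other earlier ideas should be credited. The relation between the gradients is of the type that defines Brock's local symmetry \cite{Brock1}, and the $C^1$-regularity of rearranged or reflected minimizers was used to prove symmetry in \cite{Brock2,Maris}. Moving polarizations were combined with Hopf's lemma in \cite{BK2} in order to locate nodal sets. The sliding ball argument is, to our knowledge, new.

\medskip
The third statement is about least energy nodal solutions, that is, minimizers of
$$
\nu=\min_{u\in\mathcal{M}}E[u],\qquad
\mathcal{M}=\{u\in\Wo(\Omega):\ u^+\in\Neh(\Omega),\ -u^-\in\Neh(\Omega)\},
$$
where $u^\pm=\max\{\pm u,0\}$. The nodal domains of $u$ are the components of $\{u\neq0\}$.

\begin{thm}[{\cite[Theorem~1.6]{BK}}]\label{thm:3}
If $\Omega$ is a ball or a concentric annulus and $(A_1)$--$(A_4)$ hold, then every minimizer of $\nu$ has exactly two nodal domains and is not radial.
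\end{thm}

For $p=2$, nonradiality was proved by Aftalion and Pacella \cite{AP} through Morse index estimates. Our deduction of Theorem~\ref{thm:3} from Theorem~\ref{thm:2} follows \cite{BK} and is included for completeness. The count of nodal domains goes back to \cite{CCN}, and the shift of a nodal sphere to \cite{ADS}.

\medskip
We rely on two classical facts about the $p$-Laplacian, both of which are also used in \cite{BK}.
\begin{itemize}
\item[(R)] \emph{Regularity} \cite{GV,Lieberman}. If $\Omega$ is bounded and of class $C^{2,\varsigma}$, and $f$ is continuous with $|f(s)|\leqslant C(1+|s|^{q-1})$ for some $q\in[1,p^*)$, then every weak solution of \eqref{D} belongs to $C^1(\overline\Omega)$.
\item[(H)] \emph{Minimum principle and Hopf's lemma} \cite[Theorem~5]{Vazquez}. Let $D$ be a domain and let $w\in C^1(\overline D)$, $w\geqslant0$, $w\not\equiv0$, be such that $-\Delta_pw$ is a bounded nonnegative function. Then $w>0$ in $D$. If $D$ is a ball and $w(x)=0$ at some $x\in\partial D$, then $\nabla w(x)$ is a positive multiple of the interior normal at $x$.
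\end{itemize}
Replacing $f$ by $-f(-\,\cdot\,)$ preserves the hypotheses and exchanges $\mu_+$ with $\mu_-$, so only $\mu_+$ has to be treated.

Theorems~\ref{thm:1}, \ref{thm:2}, and \ref{thm:3} are proved in Sections~\ref{sec:pert}, \ref{sec:annuli}, and \ref{sec:nodal}, respectively. Formula \eqref{eq:hadamard} is not used in the last two. Appendix~\ref{sec:app} proves the standard facts about the Nehari manifold that we need.

\section{Least energy levels under domain perturbations}\label{sec:pert}

We may assume that $R$ has compact support, so that $\Phi_t$ is a diffeomorphism of $\RN$ for small $|t|$. A change of variables gives
\begin{equation}\label{eq:pullback}
E[u_t]=\int_\Omega\Big(\frac1p\big|\nabla u\,(I+tR')^{-1}\big|^p-F(u)\Big)\det(I+tR')\,dx,
\end{equation}
where $R'$ is the Jacobi matrix of $R$. It also shows that passing from $u$ to $u_t$ multiplies the integral of each of the nonnegative functions $|\nabla u|^p$, $|u|^p$, $F(u)$ by a factor $1+O(t)$, uniformly in $u$. In particular, for small $\delta$,
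\begin{equation}\label{eq:lambda}
\lambda_p(\Omega_t)=(1+O(t))\,\lambda_p(\Omega)>\ell,\qquad |t|<\delta,
\end{equation}
and Appendix~\ref{sec:app} applies to $\Omega_t$. Theorem~\ref{thm:1} consists of the next two propositions.

\begin{proposition}\label{prop:cont}
$\mu_+(\Omega_t)=\mu_+(\Omega)+O(t)$ as $t\to0$.
\end{proposition}
\begin{proof}
Let $u$ be a minimizer of $\mu_+(\Omega)$ and let $\alpha=\alpha(u_t)$. By Lemma~\ref{lem:fiber}, with the bound \eqref{eq:coercive} applied to $\alpha u_t\in\Neh(\Omega_t)$,
$$
\mu_+(\Omega)=E[u]\geqslant E[\alpha u]\geqslant E[\alpha u_t]-C|t|\,(1+E[\alpha u_t]),
$$
where $C$ is independent of $u$ and $t$. Thus $1+\mu_+(\Omega)\geqslant(1-C|t|)(1+\mu_+(\Omega_t))$ for small $|t|$. The same argument with $\Phi_t^{-1}$ in place of $\Phi_t$ gives this inequality with $\Omega$ and $\Omega_t$ interchanged.
\end{proof}

\begin{proposition}\label{prop:hadamard}
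Let $v$ be a minimizer of $\mu_+(\Omega)$. Then $e(t)=E[\alpha(v_t)v_t]$ is differentiable on $(-\delta,\delta)$, and \eqref{eq:hadamard} holds.
\end{proposition}
\begin{proof}
We begin with the usual argument for differentiating a maximum \cite{Danskin}. By \eqref{eq:pullback}, the function $Q(\alpha,t)=E[\alpha v_t]$ is of class $C^1$. By Lemma~\ref{lem:fiber}, $\partial_\alpha Q(\cdot,t)$ is positive before $\alpha_t:=\alpha(v_t)$ and negative after it. Hence $\alpha_t$ is continuous in $t$, and $e(t)=\max_{\alpha>0}Q(\alpha,t)$. From
$$
Q(\alpha_t,t')-Q(\alpha_t,t)\leqslant e(t')-e(t)\leqslant Q(\alpha_{t'},t')-Q(\alpha_{t'},t)
$$
and the mean value theorem we get $e'(t)=(\partial_tQ)(\alpha_t,t)$. Since $\alpha_0=1$, \eqref{eq:pullback} yields
$$
e'(0)=L(R):=\int_\Omega\sum_{i,j}T_{ij}\,\partial_jR_i\,dx,\qquad
T=\Big(\frac1p|\nabla v|^p-F(v)\Big)I-|\nabla v|^{p-2}\,\nabla v\otimes\nabla v.
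$$
By (R), the matrix $T$ is continuous on $\overline\Omega$.

If $R$ is compactly supported in $\Omega$, then $\Omega_t=\Omega$ for small $|t|$. In this case $e(t)\geqslant\mu_+(\Omega)=e(0)$, and so $L(R)=0$.

For a general $R$, let $d=\operatorname{dist}(\cdot,\partial\Omega)$, and take a smooth function $\eta$ equal to $1$ near $0$ and to $0$ on $[1,+\infty)$. For small $\varepsilon>0$, the previous case applies to $(1-\eta(d/\varepsilon))R\in C^1_c(\Omega,\RN)$. As $\nabla d=-n$ on $\partial\Omega$, we obtain
$$
L(R)=L\big(\eta(d/\varepsilon)R\big)
=\frac1\varepsilon\int_\Omega\eta'(d/\varepsilon)\,\langle T\nabla d,R\rangle\,dx+O(\varepsilon)
\ \xrightarrow[\varepsilon\to0]{}\ \int_{\partial\Omega}\langle Tn,R\rangle\,d\sigma.
$$
On $\partial\Omega$ we have $F(v)=0$ and $\nabla v=\frac{\partial v}{\partial n}n$, whence $Tn=-\frac{p-1}{p}\left|\frac{\partial v}{\partial n}\right|^pn$.
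\end{proof}

\begin{remark}\label{rem:rayleigh}
The homogeneous variant \cite[Theorem~1.3]{BK} follows in the same way. For $q\in[1,p^*)$, let $\mu_q(\Omega)$ be the minimum of $J(u)=\|\nabla u\|_p^p/\|u\|_q^p$ on $\Wo(\Omega)\setminus\{0\}$. Since $J(u_t)=(1+O(t))J(u)$ uniformly in $u$, the level $\mu_q(\Omega_t)$ is continuous at $t=0$. A minimizer $v$ with $\|v\|_q=1$ is, up to sign, a positive $C^1(\overline\Omega)$-solution of $-\Delta_pv=\mu_q(\Omega)v^{q-1}$. By the change of variables, $J(v_t)$ is differentiable, and its derivative at $0$ is $pL(R)$ with $F(s)=\mu_q(\Omega)|s|^q/q$. The last two paragraphs of the proof above show that this equals $-(p-1)\int_{\partial\Omega}|\partial v/\partial n|^p\langle R,n\rangle\,d\sigma$.
\end{remark}

\section{Monotonicity in annuli}\label{sec:annuli}

For distinct points $x,z\in\RN$, let $\rho_{x,z}$ denote the reflection in the hyperplane that bisects the segment $[x,z]$ orthogonally. The first lemma is the observation from \cite{AK} that polarization moves the hole outwards.

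\begin{lemma}\label{lem:pol}
Let $|y_0|<|y|\leqslant R_1-R_0$, $\rho=\rho_{y_0,y}$, and $\Sigma=\{x:\ |x-y|<|x-y_0|\}$. For a nonnegative $u\in\Wo(\Omega(y_0))$, set
$$
u^\rho=
\begin{cases}
\min\{u,u\circ\rho\}&\text{in }\Sigma,\\
\max\{u,u\circ\rho\}&\text{in }\RN\setminus\Sigma.
\end{cases}
$$
Then $u^\rho\in\Wo(\Omega(y))$, $u^\rho$ is equimeasurable with $u$, and $\|\nabla u^\rho\|_p=\|\nabla u\|_p$.
\end{lemma}
\begin{proof}
On each pair $\{x,\rho(x)\}$, polarization either keeps or swaps the two values of $u$. It therefore preserves the distribution of $u$. It also preserves membership in $W^{1,p}(\RN)$ and the norm $\|\nabla u\|_p$; see \cite[Lemma~5.3]{BS}.

It remains to locate the support. Suppose first that, for some $\eta>0$, $u(x)=0$ whenever $|x|\geqslant R_1-\eta$ or $|x-y_0|\leqslant R_0+\eta$.
\begin{itemize}
\item Let $|x|\geqslant R_1-\eta$. Then $u(x)=0$. If $x\notin\Sigma$, then $|\rho(x)|\geqslant|x|$ because $0\notin\Sigma$, and so $u(\rho(x))=0$ too.
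\item Let $|x-y|\leqslant R_0+\eta$. Then $u(\rho(x))=0$. If $x\notin\Sigma$, then $|x-y_0|\leqslant|x-y|$, and so $u(x)=0$ too.
\end{itemize}
In both cases $u^\rho(x)=0$, so $u^\rho$ has compact support in $\Omega(y)$. A general $u$ is a $W^{1,p}$-limit of nonnegative functions $u_k$ of this kind. Then $u_k^\rho$ is bounded in $\Wo(\Omega(y))$ and converges to $u^\rho$ in $L^p$, whence $u^\rho\in\Wo(\Omega(y))$.
\end{proof}

Fix $b\in(0,R_1-R_0]$ such that $\ell<\lambda_p(\Omega(se_1))$ for all $s\in[0,b)$. Small shifts of the hole are deformations of the form $\Phi_t$, so such a $b$ exists by \eqref{eq:lambda}, and $\tilde\mu_+$ is continuous on $[0,b)$ by Proposition~\ref{prop:cont}. By Lemma~\ref{lem:pol}, $\lambda_p(\Omega(se_1))$ is nonincreasing on $[0,R_1-R_0]$. Hence $(A_3^*)$ allows $b=R_1-R_0$.

For $|y_0|<|y|<b$, Lemma~\ref{lem:pol} sends nonnegative elements of $\Neh(\Omega(y_0))$ to nonnegative elements of $\Neh(\Omega(y))$ with the same energy. Since $\mu_+(\Omega(y))=\tilde\mu_+(|y|)$ by rotation invariance, $\tilde\mu_+$ is nonincreasing on $[0,b)$. To prove Theorem~\ref{thm:2}, it remains to exclude that
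\begin{equation}\label{eq:flat}
\tilde\mu_+\ \text{is constant on}\ [s,s']\quad\text{for some }0\leqslant s<s'<b.
\end{equation}
Note that, by Lemma~\ref{lem:critical}, (R), and (H), any minimizer of $\mu_+(\Omega(y))$ with $|y|<b$ is continuous on $\RN$, is positive exactly in $\Omega(y)$, and is of class $C^1$ there.

\begin{lemma}\label{lem:mirror}
Assume \eqref{eq:flat}, and let $u$ be a minimizer of $\tilde\mu_+(s)$. Let $x\neq z$ satisfy $u(x)=u(z)>0$ and
\begin{equation}\label{eq:pair}
s<|\rho_{x,z}(se_1)|<s'.
\end{equation}
Then $|\nabla u(x)|=|\nabla u(z)|$, and $\nabla u(x)+\nabla u(z)$ is orthogonal to $x-z$.
\end{lemma}
\begin{proof}
Put $\rho=\rho_{x,z}$ and apply Lemma~\ref{lem:pol} with $y_0=se_1$ and $y=\rho(y_0)$. By \eqref{eq:flat} and \eqref{eq:pair}, $u^\rho$ is a minimizer of $\mu_+(\Omega(y))$. The three functions $u$, $u\circ\rho$, $u^\rho$ take the same positive value at $x$, so all of them are differentiable at $x$. Since $x\notin\partial\Sigma$, both $u-u^\rho$ and $u\circ\rho-u^\rho$ have a local extremum at $x$. Therefore $\nabla u(x)=\nabla(u\circ\rho)(x)$. In other words, $\nabla u(x)$ is obtained from $\nabla u(z)$ by reversing the component along $x-z$.
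\end{proof}

\begin{proposition}\label{prop:strict}
The function $\tilde\mu_+$ is strictly decreasing on $[0,b)$.
\end{proposition}
\begin{proof}
Assume \eqref{eq:flat}, write $\Omega=\Omega(se_1)$, and let $u$ be a minimizer of $\tilde\mu_+(s)$. Choose $a$ with $s<2a-s<s'$, and consider the points
$$
c_\tau=(a+\tau)e_1,\qquad z_\tau=(a-\tau)e_1,\qquad
\tau\in[\tau_0,\tau_1]:=[a-s+R_0,\ R_1-a],
$$
which are symmetric about the hyperplane $\{x_1=a\}$. Since $a>s\geqslant0$ and $2a-s<R_1-R_0$, we have $0<\tau_0<\tau_1$. The point $z_\tau$ starts on the inner sphere and lies in $\Omega$ for $\tau\in(\tau_0,\tau_1]$. The point $c_\tau$ starts in $\Omega$ and ends on the outer sphere.

Let $K_\tau$ be the closed ball with center $c_\tau$ and radius $\varepsilon/\tau$. The pairs $(c_\tau,z_\tau)$ form a compact set, and they satisfy the open condition \eqref{eq:pair} because $\rho_{c_\tau,z_\tau}(se_1)=(2a-s)e_1$. Hence we can fix $\varepsilon>0$ so small that $K_{\tau_0}\subset\Omega$, and that $x\neq z_\tau$ and \eqref{eq:pair} holds for $(x,z_\tau)$ whenever $x\in K_\tau$ and $\tau\in[\tau_0,\tau_1]$.

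The continuous function
$$
m(\tau)=\min_{K_\tau}u-u(z_\tau)
$$
satisfies $m(\tau_0)>0>m(\tau_1)$. Let $\tau\in(\tau_0,\tau_1)$ be its first zero, let $x$ be a minimum point of $u$ on $K_\tau$, and put $z=z_\tau$. Then $u\geqslant u(x)=u(z)>0$ on $K_\tau$. Thus $K_\tau\subset\Omega$ and $-\Delta_pu=f(u)>0$ there; in particular, $u$ is not constant on $K_\tau$. Applying (H) to $u-u(x)$ in this ball, we find that
$$
x=c_\tau+\frac{\varepsilon}{\tau}\,\omega,\qquad \nabla u(x)=-\kappa\,\omega,\qquad\text{where } |\omega|=1 \text{ and } \kappa>0.
$$
Let $\xi=\nabla u(x)+\nabla u(z)$. By Lemma~\ref{lem:mirror}, $|\nabla u(z)|=\kappa$, and so $\langle\xi,\omega\rangle\leqslant0$. By the same lemma, $\xi$ is orthogonal to $x-z=2\tau e_1+\frac\varepsilon\tau\omega$. Consequently, $\langle\xi,e_1\rangle\geqslant0$.

Finally, consider
$$
g(t)=u\Big(c_t+\frac{\varepsilon}{t}\,\omega\Big)-u(z_t).
$$
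We have $g(t)\geqslant m(t)>0$ for $t\in[\tau_0,\tau)$ and $g(\tau)=0$, so $g'(\tau)\leqslant0$. But the chain rule gives
$$
g'(\tau)=\Big\langle\nabla u(x),\,e_1-\frac{\varepsilon}{\tau^2}\,\omega\Big\rangle+\langle\nabla u(z),e_1\rangle
=\langle\xi,e_1\rangle+\frac{\kappa\varepsilon}{\tau^2}>0.
$$
This contradiction proves the proposition, and with it Theorem~\ref{thm:2}.
\end{proof}

\begin{remark}
Lemma~\ref{lem:mirror} and Proposition~\ref{prop:strict} use the equation only through (R), (H), and the positivity of its right-hand side. They therefore apply without change to the quotient $J$ of Remark~\ref{rem:rayleigh}, and show that $\mu_q(\Omega(se_1))$ is strictly decreasing on $[0,R_1-R_0)$ for all $p>1$ and $q\in[1,p^*)$. For $q=p$ this is the strict monotonicity of $\lambda_p$ from \cite{ABS}. The longer arguments of \cite{ABS,BK} show in addition that the (upper right) derivative in $s$ is negative for $s>0$. That fact is not part of Theorem~\ref{thm:2}, and our proof does not give it.
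\end{remark}

\section{Nonradiality of nodal minimizers}\label{sec:nodal}

We now prove Theorem~\ref{thm:3}. Let $u$ be a minimizer of $\nu$. By Lemma~\ref{lem:critical} and (R), it is a $C^1(\overline\Omega)$-solution of \eqref{D}. If $G$ is a nonempty union of nodal domains, then $u=0$ on $\partial G$, and hence $u\chi_G\in\Wo(G)$. Testing the equation with this function gives $u\chi_G\in\Neh(G)$. Since $\lambda_p(G)\geqslant\lambda_p(\Omega)>\ell$, Lemma~\ref{lem:fiber} yields $E[u\chi_G]>0$.

Let $G$ consist of one positive and one negative nodal domain. Then $u\chi_G\in\mathcal{M}$, and any further nodal domain would give $E[u\chi_G]<E[u]=\nu$. So there are exactly two nodal domains.

Suppose that $u$ is radial. Then its outer nodal domain is an annulus $D_2=B_{r_3}(0)\setminus\overline{B_{r_2}(0)}$ with $r_2>0$, and the inner one $D_1$ lies in $B_{r_2}(0)$. If $\Omega$ is an annulus, then $D_1=B_{r_1}(0)\setminus\overline{B_{r_0}(0)}$ with $0<r_0<r_1\leqslant r_2$. We may assume that $u>0$ in $D_2$. For small $s>0$, the sets
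$$
D_2^s=B_{r_3}(0)\setminus\overline{B_{r_2}(se_1)},\qquad
D_1^s=
\begin{cases}
D_1+se_1&\text{if $\Omega$ is a ball},\\
B_{r_1}(se_1)\setminus\overline{B_{r_0}(0)}&\text{if $\Omega$ is an annulus},
\end{cases}
$$
are disjoint subdomains of $\Omega$. Theorem~\ref{thm:2} gives $\mu_+(D_2^s)<\mu_+(D_2)$. Moreover, $\mu_-(D_1^s)\leqslant\mu_-(D_1)$, by translation invariance in the first case and by Theorem~\ref{thm:2} in the second. The sum of a minimizer of $\mu_-(D_1^s)$ and a minimizer of $\mu_+(D_2^s)$ belongs to $\mathcal{M}$. Therefore
$$
\nu\leqslant\mu_-(D_1^s)+\mu_+(D_2^s)<\mu_-(D_1)+\mu_+(D_2)\leqslant E[u\chi_{D_1}]+E[u\chi_{D_2}]=\nu,
$$
a contradiction. \qed

\appendix
\section{Appendix}\label{sec:app}

The facts below and their proofs are standard; see \cite{SW} and, for the nodal case, \cite{CCN,BWW,LWW}. Here $\Omega$ may be any bounded open set for which $(A_1)$--$(A_4)$ hold.

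\begin{lemma}\label{lem:fiber}
For each $u\in\Wo(\Omega)\setminus\{0\}$ there is $\alpha(u)>0$ such that $\frac{d}{d\alpha}E[\alpha u]$ is positive for $0<\alpha<\alpha(u)$ and negative for $\alpha>\alpha(u)$. In particular, $\alpha(u)u$ is the only positive multiple of $u$ in $\Neh(\Omega)$, the map $u\mapsto\alpha(u)$ is continuous, and
$$
E[\alpha(u)u]=\max_{\alpha>0}E[\alpha u]>0.
$$
Furthermore, $\|\nabla w\|_p$ is bounded away from zero on $\Neh(\Omega)$, and there is $C=C(p,f)$ such that
\begin{equation}\label{eq:coercive}
0\leqslant p\int_\Omega F(w)\,dx\leqslant\int_\Omega|\nabla w|^p\,dx\leqslant C\,(|\Omega|+E[w]),\qquad w\in\Neh(\Omega).
\end{equation}
\end{lemma}
\begin{proof}
By $(A_3)$, the function $h(s)=f(s)/(|s|^{p-2}s)$ is positive and strictly increasing in $|s|$ on each half-line. By $(A_4)$, $F(s)\geqslant c|s|^\theta$ for large $|s|$, and so $h(s)\to+\infty$ as $|s|\to+\infty$. Hence
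$$
\alpha^{1-p}\frac{d}{d\alpha}E[\alpha u]=\int_\Omega|\nabla u|^p\,dx-\int_{\{u\neq0\}}h(\alpha u)|u|^p\,dx
$$
is continuous and strictly decreasing in $\alpha$, and tends to $-\infty$ as $\alpha\to+\infty$. Its limit as $\alpha\to0$ is at least $(\lambda_p(\Omega)-\ell)\|u\|_p^p>0$. This proves the assertions about $\alpha(u)$.

Let $w\in\Neh(\Omega)$ and fix $\ell'\in(\ell,\lambda_p(\Omega))$. By $(A_2)$, $sf(s)\leqslant\ell'|s|^p+C|s|^q$ on $\mathbb{R}$. The Sobolev inequality then gives $(1-\ell'/\lambda_p(\Omega))\|\nabla w\|_p^p\leqslant C\|\nabla w\|_p^q$, which bounds $\|\nabla w\|_p$ from below.

The first two inequalities in \eqref{eq:coercive} hold because $F\geqslant0$ and $E[w]>0$. By $(A_4)$, $F(s)\leqslant sf(s)/\theta+C$ on $\mathbb{R}$. Thus $E[w]\geqslant(\frac1p-\frac1\theta)\|\nabla w\|_p^p-C|\Omega|$, which is the third.
\end{proof}

\begin{lemma}\label{lem:existence}
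The levels $\mu_\pm(\Omega)$ and $\nu$ are attained.
\end{lemma}
\begin{proof}
The constraint sets are nonempty by Lemma~\ref{lem:fiber}. A minimizing sequence $u_k$ for $\mu_+(\Omega)$ is bounded by \eqref{eq:coercive}. Along a subsequence, $u_k\to u\geqslant0$ weakly in $\Wo(\Omega)$ and strongly in $L^q(\Omega)$. Since $\int_\Omega uf(u)\,dx=\lim\|\nabla u_k\|_p^p>0$, we have $u\neq0$. Then
$$
E[\alpha(u)u]\leqslant\liminf_{k\to\infty}E[\alpha(u)u_k]\leqslant\liminf_{k\to\infty}E[u_k],
$$
so $\alpha(u)u$ is a minimizer. For $\nu$, the same argument applied to $u_k^+$ and to $-u_k^-$ shows that $\alpha(u^+)u^+-\alpha(-u^-)u^-$ is a minimizer.
\end{proof}

\begin{lemma}\label{lem:critical}
Every minimizer $u$ of $\mu_\pm(\Omega)$ or of $\nu$ is a weak solution of \eqref{D}.
\end{lemma}
\begin{proof}
Let $u$ be a minimizer of $\mu_+(\Omega)$. We may replace $f$ by the odd extension of $f|_{[0,+\infty)}$. Then $E$ and $\Neh(\Omega)$ are invariant under $w\mapsto|w|$, so $u$ minimizes $E$ on all of $\Neh(\Omega)$. Suppose that $E'[u]\varphi<0$ for some $\varphi\in\Wo(\Omega)$. Then $E'[w]\varphi<0$ for all $w$ near $u$, and $\alpha_\varepsilon=\alpha(u+\varepsilon\varphi)\to1$ as $\varepsilon\to0$. For small $\varepsilon>0$ we get
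$$
E[\alpha_\varepsilon(u+\varepsilon\varphi)]<E[\alpha_\varepsilon u]\leqslant E[u],
$$
contrary to minimality.

Now let $u$ be a minimizer of $\nu$, with the original $f$, and suppose that $E'[u]\varphi<0$. Choose $\eta\in(0,1)$ so small that
$$
w=\alpha u^+-\beta u^-+\varepsilon\varphi
$$
satisfies $E'[w]\varphi<0$ and $w^\pm\neq0$ whenever $|\alpha-1|,|\beta-1|,|\varepsilon|\leqslant\eta$. On the square $[1-\eta,1+\eta]^2$, consider the continuous map
$$
(\alpha,\beta)\mapsto\big(E'[w]w^+,\,-E'[w]w^-\big).
$$
For $\varepsilon=0$, Lemma~\ref{lem:fiber} shows that its first component is positive on the side $\alpha=1-\eta$ and negative on the side $\alpha=1+\eta$. The second component behaves in the same way with respect to $\beta$. These signs persist for small $\varepsilon>0$. By the Poincar\'e--Miranda theorem, a continuous map of a square with these signs has a zero. At such a zero we have $w\in\mathcal{M}$, while $E[w]<E[\alpha u^+-\beta u^-]\leqslant E[u]=\nu$. This is again a contradiction.
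\end{proof}

\end{document}
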